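\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\Hs}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\pat}{\partial}
\newcommand{\bpat}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

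\title{Heat traces and torsion type invariants of tame polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan and Fang constructed the heat kernel of the Schr\"odinger operator of a
quasi-homogeneous polynomial on $\C^n$ whose weights differ by less than $1/3$,
and used it to define torsion type invariants. We show that their construction,
with control of the trace, works for a nonlinear polynomial exactly when it is
strongly tame. For every such polynomial the heat trace has a complete expansion
in the functions $t^\alpha\log^jt$, and we compute the supertrace behind the BCOV
type torsion up to $O(t^\eps)$. The logarithms cannot be dropped. The second zeta
function is regular at $s=0$ if $n\le2$. If $n\ge3$ it has a pole of order at most
$n-2$, and this order is attained within the range of weights of Fan and Fang.
Subtracting an explicit integral gives a torsion for all strongly tame polynomials.
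\end{abstract}
\maketitle

\section{Introduction}

A polynomial $f$ on $\C^n$ determines the operator $\bpat_f=\bpat+\pat f\wedge$ and
its Laplacian $\Delta_f$, a matrix Schr\"odinger operator with potential
$|\pat f|^2$. This article concerns the behavior of $e^{-t\Delta_f}$ as $t\to0$ and
the spectral invariants that come from it.

Fan and Fang \cite[Theorem 1.1]{FF} built the heat kernel $K$ of $\Delta_f$ from an
explicit parametrix $P_k$. They assumed that $f$ is non-degenerate and
quasi-homogeneous, with largest and smallest weights satisfying $q_M-q_m<1/3$.
With $N$ the form degree and $\Pi$ the harmonic projection, they then set
\[
\Theta^i_f(s)=\frac1{2\Gamma(s)}\int_0^\infty
\Str\big(N^i(e^{-t\Delta_f}-\Pi)\big)t^{s-1}dt,\qquad
\log T^i(f)=-(\Theta^i_f)'(0).
\]
The invariant $T^2$ is the analogue of the BCOV torsion. Regularity at $s=0$ is
deduced in \cite[\S7]{FF} from an expansion of the heat trace in rational powers
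of $t$. Dai and Yan \cite{DY} later removed the weight condition from the pointwise
expansion. One would like to know that the trace expansion in rational powers, and
hence the torsion, exists for all weights and for more general $f$. We find the
exact range of the parametrix, show that this statement about the trace is false,
and prove what is true in its place.

Following \cite{Fa}, call $f$ \emph{strongly tame} if
$|\pat f|^2-C|\pat^2f|\to\infty$ as $|z|\to\infty$, for every $C>0$. The map
$\pat f:\C^n\to\C^n$ is then proper, and its degree $\mu$ is the total Milnor
number. Let $P_k$ be the parametrix \eqref{eq:P} and put $R_k=(\pat_t+\Delta_f)P_k$.
For a kernel $S(z,w,t)$ and a fixed $T>0$, let
\[
\|S\|_l=\sup t^{-l}(1+|z|)^l(1+|w|)^l\,|D^\alpha_{z,w}\pat_t^jS|,
\]
the supremum being over all $z,w$, all $0<t\le T$, and $|\alpha|,j\le l$.

\begin{thm}\label{thm:kernel}
For a polynomial $f$ of degree at least $2$ the following are equivalent.
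\begin{enumerate}
\item $f$ is strongly tame.
\item For every $l$, all sufficiently large $k$ and every $T$, the series
$\sum_{i\ge1}(-1)^iP_k*R_k^{*i}$ converges to $K-P_k$ in the norm $\|\cdot\|_l$.
\item For some $k$, $\int_{\C^n}|K-P_k|(z,z,t)\,dz\to0$ as $t\to0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:trace}
If $f$ is a strongly tame polynomial, there are $D\in\N$ and $\alpha_0$ such that
on $p$-forms, as $t\to0$,
\[
\Tr e^{-t\Delta^p_f}\sim\sum_{\alpha\in\frac1D\Z,\ \alpha\ge\alpha_0}\
\sum_{j=0}^{n-1}a^p_{\alpha,j}\,t^\alpha\log^jt .
\]
Every $\Theta^i_f$ extends meromorphically to $\C$, with poles in $\frac1D\Z$.
\end{thm}

\begin{rem}
All non-degenerate quasi-homogeneous polynomials are strongly tame \cite{Fa}.
So is every polynomial of degree at least $2$ whose top homogeneous part has an
isolated singularity.
\end{rem}

The central result is a second order index theorem. Put
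\[
Z(t)=\Str\big(N^2(e^{-t\Delta_f}-\Pi)\big),\qquad
I(t)=\frac{t^n}{\pi^n}\int_{\C^n}|z|^2e^{-t|\pat f|^2}|\det\pat^2f|^2dz .
\]

\begin{thm}\label{thm:index}
If $f$ is a strongly tame polynomial, then for some $\eps>0$
\[
Z(t)=2(-1)^n\Big(I'(t)+\frac{n\mu}{12}\Big)+O(t^\eps)\qquad(t\to0).
\]
\end{thm}

Thus one Gaussian type integral accounts for all divergent terms of $Z$. This lets
us decide when the definition of $T^2$ makes sense.

\begin{thm}\label{thm:pole}
Let $f$ be a strongly tame polynomial on $\C^n$.
\begin{enumerate}
\item If $n\le2$, then $\Theta^2_f$ is regular at $s=0$. If $n\ge3$, it has at
worst a pole of order $n-2$ there.
\item For every $n\ge3$ the order $n-2$ is attained by a non-degenerate
quasi-homogeneous $f$ with $q_M-q_m<1/3$. For $n=3$ one can take
\[
f=z_1^3+z_2^3+z_1(z_2+z_3^4)^2,\qquad\text{of weights }
\big(\tfrac13,\tfrac13,\tfrac1{12}\big).
\]
\end{enumerate}
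\end{thm}

For these examples the heat trace contains logarithms. So the expansion in pure
powers and the regularity at $s=0$ stated in \cite[\S7]{FF} need correction, even
under the hypotheses made there. Theorem \ref{thm:index} shows how to repair the
definition. For $0<\re s<1$ let
\[
\widehat\Theta_f(s)=\frac1{\Gamma(s)}\int_0^\infty
\Big(\tfrac12Z(t)-(-1)^nI'(t)\Big)t^{s-1}dt .
\]

\begin{thm}\label{thm:torsion}
For every strongly tame polynomial, $\widehat\Theta_f$ continues holomorphically
across $s=0$, and $\widehat\Theta_f(0)=(-1)^nn\mu/12$. The invariant defined by
$\log\widehat T(f)=-\widehat\Theta_f'(0)$ has these properties.
\begin{enumerate}
\item $\widehat T(f)=T^2(f)$ if $f$ is homogeneous.
\item For $f_{(i)}$ on $\C^{n_i}$ with Milnor number $\mu_i$,
\[
\log\widehat T(f_{(1)}\oplus f_{(2)})=(-1)^{n_2}\mu_2\log\widehat T(f_{(1)})
+(-1)^{n_1}\mu_1\log\widehat T(f_{(2)}).
\]
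\item $\widehat T(f\circ B)=|\det B|^{(-1)^n\mu/6}\,\widehat T(f)$ for
$B\in GL_n(\C)$.
\end{enumerate}
\end{thm}

By (3), $\widehat T$ depends on a constant Hermitian metric only through its volume
form. Some questions remain. When $f$ is not strongly tame, Theorem
\ref{thm:kernel} says that the parametrix fails, but it does not exclude a trace
expansion of another origin. We also do not treat Laurent polynomials or curved
metrics.

Section 2 reviews earlier work and Section 3 collects the tools. Theorems
\ref{thm:kernel} and \ref{thm:trace} are proved in Section 4, Theorem
\ref{thm:index} in Section 5, and Theorems \ref{thm:pole} and \ref{thm:torsion} in
Section 6.

\section{Background}

The operator $\Delta_f$ is the Hamiltonian of the quantum mechanical
Landau--Ginzburg model. Its Hodge theory is due to Klimek and Lesniewski \cite{KL}
and to Fan \cite{Fa}. Supertraces quadratic in the fermion number, and their
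relation to analytic torsion, were studied by Cecotti and Vafa \cite{CV}.

The work closest to our Section 4 is \cite{DY}. On manifolds of bounded geometry,
under tameness conditions satisfied by all non-degenerate quasi-homogeneous
polynomials, Dai and Yan prove a pointwise expansion with a strong remainder
estimate. They deduce a local index theorem, and a trace expansion in which $f$ is
replaced by $t^{-1/2}f$. Their last section also discusses the trace for a fixed
quasi-homogeneous $f$. Our implication (1)$\Rightarrow$(2) in Theorem
\ref{thm:kernel} is a global version of their estimate, and the exponent $\theta$
in Lemma \ref{lm:U} is theirs. To our knowledge the converse implication, Theorem
\ref{thm:trace} in this generality, and Theorems \ref{thm:index}--\ref{thm:torsion}
beyond homogeneous polynomials are new.

Tang \cite{Ta} extended the construction of \cite{FF} to certain deformations, still
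under a weight condition, and proved transgression and anomaly formulas for $T^2$.
Tang and Yan \cite{TY} treat homogeneous $f$ of degree $n$ on $\C^n/\Z_n$. In that
setting they prove regularity at $s=0$ and the analogue of Theorem
\ref{thm:torsion}(3), and they identify a modified torsion with the BCOV invariant
of the hypersurface $\{f=0\}$. For homogeneous $f$ a scaling argument excludes
logarithms. No such argument is available for unequal weights.

Several ideas are borrowed. The treatment of Laplace integrals by resolution of
singularities goes back to Atiyah \cite{At} and to Bernstein and Gelfand. The
rescaling in \S\ref{ss:nec} follows the method of limiting polynomials \cite{HN}.
The commutator computations in \S\ref{ss:ward} are of the kind used in
\cite{CV,Ta}. Brownian bridges are also used in \cite{TY}. The separation of the
constant mode in \S\ref{ss:loop} was suggested by the Nicolai map \cite{Ni}.

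\section{Preliminary}

\subsection{Basic notations}

We write $dz$ for Lebesgue measure, $f_j=\pat f/\pat z_j$, $V=\sum|f_j|^2$ and
$\square=\sum\pat_{z_j}\pat_{\bar z_j}=\frac14\nabla^2$. The forms $dz_j,d\bar z_j$
are taken to be orthonormal; a constant multiple of this metric only rescales $t$.
Let $\psi_j,\bar\psi_j$ be exterior multiplication by $dz_j,d\bar z_j$, with
adjoints $\iota_j,\bar\iota_j$. Then
\[
\Delta_f=-\square+V+L_f,\qquad
L_f=\sum\big(f_{jk}\psi_j\bar\iota_k+\overline{f_{jk}}\,\bar\psi_j\iota_k\big).
\]
For every polynomial $f$ this operator is nonnegative and essentially self-adjoint
\cite{Ch}. The term $L_f$ is the derivation of the exterior algebra that extends
the real Hessian $\Hs$ of $h=\re f$, and $\det\Hs=(-1)^n|\det\pat^2f|^2$. We put
$d\nu=|\det\pat^2f|^2dz$. If $f$ is strongly tame, then
$\int\chi(\pat f)\,d\nu=\mu\int\chi(\xi)\,d\xi$.

\subsection{Supercharges}

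Let
\[
Q_1=\bpat_f=\sum(\bar\psi_j\pat_{\bar z_j}+f_j\psi_j),\qquad
Q_2=\sum(-\iota_j\pat_{\bar z_j}+f_j\bar\iota_j).
\]
They satisfy $\{Q_a,Q_b\}=0$ and $\{Q_a,Q_b^*\}=\delta_{ab}\Delta_f$, and they
commute with holomorphic functions. For an even operator $B$ put
\[
\D B=\{Q_1,[Q_2,B]\},\qquad \D^*B=\{Q_1^*,[Q_2^*,B]\}.
\]
Let $\cL=\sum(z_j\pat_{z_j}+\psi_j\iota_j)$.

\begin{lm}\label{lm:alg}
For a holomorphic function $\phi$,
\[
\D(\phi\bar z_k)=-\phi f_k,\qquad
\D^*\phi=\sum\phi_k\bar f_k+\sum\phi_{kl}\psi_k\bar\iota_l .
\]
Moreover $\D^*(\sum z_jf_j)=\Delta_f+[\cL,\Delta_f]$ and $\D\D^*N^2=2\Delta_f^2$.
\end{lm}

\begin{proof}
The first two formulas follow from $[Q_2,\bar z_k]=-\iota_k$ and
$[Q_2^*,\phi]=\sum\phi_k\psi_k$. For $\phi=\sum z_jf_j$ we have
\[
[\cL,-\square]=\square,\qquad[\cL,V]=\sum\phi_k\bar f_k-V,\qquad
[\cL,L_f]=\sum\phi_{kl}\psi_k\bar\iota_l-L_f,
\]
and the sum is $\D^*\phi-\Delta_f$. Finally $[Q_2^*,N^2]=-Q_2^*(2N+1)$ and
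$[Q_1^*,N]=Q_1^*$. Hence $\D^*N^2=2Q_2^*Q_1^*$, and $\D(Q_2^*Q_1^*)=\Delta_f^2$.
\end{proof}

\subsection{Estimates of the potential function}

From now on $f$ is a strongly tame polynomial, except in \S\ref{ss:nec}. Put
$\rho=(1+V)^{1/2}$. The letters $c,C$ denote positive constants.

\begin{lm}\label{lm:tame}
There is $\kappa\in(0,1)$ such that $\rho^{-\kappa}$ is Lipschitz and
\[
\rho\ge c(1+|z|)^c,\qquad
|\pat^\alpha f|\le C_\alpha\rho^{1+\kappa(|\alpha|-1)}\quad(|\alpha|\ge1).
\]
\end{lm}

\begin{proof}
The functions $r\mapsto\max_{\rho\le r}|z|$ and $r\mapsto\max_{\rho\le r}|\pat^2f|$
are semialgebraic, so each is asymptotic to a multiple of a power of $r$. The second
is $o(r^2)$ by tameness. This gives the lower bound for $\rho$, and
$|\pat^2f|\le C\rho^{1+\kappa}$ for some $\kappa\in(0,1)$. Since
$|\nabla\rho|\le C|\pat^2f|$, the function $\rho^{-\kappa}$ is Lipschitz. Hence
$\rho\le2\rho(z)$ on the ball of radius $c\rho(z)^{-\kappa}$ about $z$. Apply
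Cauchy's estimates to the $f_j$ on this ball.
\end{proof}

\subsection{Gaussian type integrals}

We use a standard fact, proved by integrating by parts. For a Schwartz function
$\varphi$ on $\C^n$, the integral
\begin{equation}\label{eq:mellin}
\int_{\C^n}\varphi(u)\prod|u_i|^{2\lambda_i}du
\end{equation}
continues meromorphically in $\lambda$. Its only poles are simple ones along the
hyperplanes $\lambda_i=-m_i$, $m_i=1,2,\dots$. Away from them it grows polynomially
in $\operatorname{Im}\lambda$, with bounds by seminorms of $\varphi$. The iterated
residue at $(-m_1,\dots,-m_n)$ is $\pi^n$ times the Taylor coefficient of
$\prod|u_i|^{2(m_i-1)}$ in $\varphi$.

\begin{lm}\label{lm:laplace}
There is $D\in\N$, depending only on $f$, such that for every polynomial
$\Phi(z,\bar z)$ the integral $\int\Phi e^{-tV}dz$ has an asymptotic expansion as
$t\to0$ in the functions $t^\alpha\log^jt$, with $\alpha\in\frac1D\Z$ bounded below
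and $0\le j\le n-1$. The expansion can be differentiated term by term.
\end{lm}

\begin{proof}
By Hironaka's theorem there is a smooth projective compactification of $\C^n$, with
a simple normal crossing boundary, on which $\pat f$ extends to a morphism to
$\mathbb P^n$. Since $\pat f$ is proper, the boundary maps to the hyperplane at
infinity. So in a chart where the boundary is $u_1\cdots u_r=0$,
\[
V=v(u)\prod_{i\le r}|u_i|^{-2a_i},\qquad
\Phi\,dz=\varphi(u)\prod_{i\le r}|u_i|^{-2b_i}du,
\]
with integers $a_i\ge1$ and $b_i$, smooth $\varphi$, and smooth $v>0$. Choose a
partition of unity such that near each point where $n$ boundary components meet,
one of its members equals $1$.

A piece with compact support in $\C^n$ contributes an entire function of $t$. The
Mellin transform $\int_0^\infty(\cdot)\,t^{\sigma-1}dt$ of a boundary piece is
$\Gamma(\sigma)$ times an integral \eqref{eq:mellin}, with
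$\lambda_i=a_i\sigma-b_i$ for $i\le r$ and with amplitude containing
$v^{-\sigma}$. This integral has poles of order at most $r$ in $\frac1D\Z$, where
$D$ is a common multiple of all the $a_i$. As $\Gamma$ decays exponentially in
vertical strips, Mellin inversion and a shift of contour give the expansion.

A term $\log^nt$ could come only from a pole of order $n$ of the integral at a pole
$\sigma=-k$ of $\Gamma$, in a chart with $r=n$. Its leading coefficient is a
multiple of the coefficient of $|u_1\cdots u_n|^{-2}$ in the Laurent expansion of
$V^k\Phi\,dz$. This density is a sum of terms $\omega\wedge\bar\omega'$, with
$\omega,\omega'$ polynomial holomorphic $n$-forms on $\C^n$. The residue of
$\omega$ is its integral over a torus in $\C^n$, which vanishes because $\omega$
is exact. So there is no such term.

The $t$-derivative is an integral of the same kind, which gives the last assertion.
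\end{proof}

\section{Expansion of the heat kernel as $t\to0$}

\subsection{The parametrix}

Let $\E_0=(\pi t)^{-n}e^{-|z-w|^2/t}$ and $g(z,w)=\int_0^1V(w+\tau(z-w))d\tau$. The
parametrix of \cite{FF} is
\begin{equation}\label{eq:P}
P_k(z,w,t)=\E_0\,e^{-tg}\sum_{j=0}^kt^jU_j(z,w),
\end{equation}
where $U_0$ is the identity, $U_j=0$ for $j<0$, and
\begin{gather*}
U_{j+1}(z,w)=\int_0^1W_j(w+\tau(z-w),w)\,\tau^jd\tau,\\
W_j=\square U_j-L_fU_j-(\square g)U_{j-1}-\tfrac12\nabla g\cdot\nabla U_{j-1}
+\tfrac14|\nabla g|^2U_{j-2}.
\end{gather*}
All operators act in $z$. The $U_j$ are polynomials. We have
$g+(z-w)\cdot\nabla g=V$ and $(j+1+(z-w)\cdot\nabla)U_{j+1}=W_j$, and so
\begin{equation}\label{eq:R}
R_k=-\E_0\,e^{-tg}\sum_{j=k}^{k+2}t^jW_j',
\end{equation}
where $W'_j$ is $W_j$ with all $U_i$, $i>k$, replaced by $0$. Convolution is defined
by $(F*S)(z,w,t)=\int_0^t\int F(z,x,s)S(x,w,t-s)\,dx\,ds$.

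\subsection{Convergence of the expansion}

Let $\bar\rho(z,w)$ be the maximum of $\rho$ on the segment from $w$ to $z$. On this
segment $\rho^2$ is a positive polynomial of bounded degree. All norms on the space
of such polynomials are equivalent, so
\begin{equation}\label{eq:g}
\bar\rho^{\,2}\le C(1+g).
\end{equation}

\begin{lm}\label{lm:U}
Let $\theta=(4+2\kappa)/3<2$. For $0<t\le T$, with $D=D_{z,w}$,
\begin{gather*}
|D^\alpha U_j|\le C\bar\rho^{\,\theta j+\kappa|\alpha|},\qquad
|D^\alpha W'_j|\le C\bar\rho^{\,\theta(j+1)+\kappa|\alpha|},\\
|D^\alpha e^{-tg}|\le C\bar\rho^{\,\kappa|\alpha|}e^{-ct\bar\rho^2}.
\end{gather*}
\end{lm}

\begin{proof}
Lemma \ref{lm:tame} gives $|D^\alpha g|\le C\bar\rho^{\,2+\kappa|\alpha|}$ and
$|D^\alpha L_f|\le C\bar\rho^{\,1+\kappa+\kappa|\alpha|}$. The first two bounds
follow by induction on $j$, because $\theta\ge1+\kappa\ge2\kappa$ and
$3\theta=4+2\kappa$. The third follows from \eqref{eq:g}.
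\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}, (1)$\Rightarrow$(2)$\Rightarrow$(3)]
By Lemma \ref{lm:tame}, $1+|z|+|w|\le C\bar\rho^{\,C}$. So by \eqref{eq:R} and Lemma
\ref{lm:U}, the quantity defining $\|R_k\|_l$ is at most
\[
C\,t^{k-C_l}\bar\rho^{\,\theta k+C_l}e^{-ct\bar\rho^2}
\le C\,t^{k(1-\theta/2)-3C_l/2},
\]
with $C_l$ independent of $k$. Hence $\|R_k\|_l<\infty$ for large $k$.

Let $l>2n$. In the convolution $R_k^{*i}$, put the $z$- and $t$-derivatives on the
first factor and the $w$-derivatives on the last. There are no boundary terms, since
the kernels vanish to order $l$ at $t=0$. The weights make the space integrals
converge, and the time integrals give
\begin{equation}\label{eq:conv}
\|R_k^{*i}\|_l\le C^i/(i-1)!\,.
\end{equation}
Next write
\[
(P_k*S)(z,w,t)=\int_0^t\!\!\int P_k(z,z+y,s)\,S(z+y,w,t-s)\,dy\,ds .
\]
By Lemma \ref{lm:U}, the $z$-derivatives of order at most $l$ of $P_k(z,z+y,s)$ are
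bounded by $Cs^{-n}e^{-|y|^2/s}(1+|z|+|y|)^{l\deg f}$. Therefore
$\|P_k*S\|_l\le C\|S\|_{l'}$ with $l'=l(1+\deg f)$, which does not depend on $k$.
With \eqref{eq:conv} for $l'$, this shows that the series converges.

For a smooth form $u$ of compact support, $P_k(t)u$ is a Schwartz form and tends to
$u$ in $L^2$ as $t\to0$. Differentiating $e^{-(t-s)\Delta_f}P_k(s)u$ in $s$ gives
$K=P_k-K*R_k$ as operators on $L^2$. Iterate this identity. The term $K*R_k^{*i}$
tends to $0$ in operator norm by \eqref{eq:conv}, so the sum of the series is
$K-P_k$. This proves (2), and (3) follows by taking $l>n$.
\end{proof}

\begin{crl}\label{cr:schwartz}
The spectrum of $\Delta_f$ is discrete. The operators $e^{-t\Delta_f}$ form a
strongly continuous semigroup on the Schwartz space, and have Schwartz kernels for
$t>0$.
\end{crl}

\begin{proof}
By (2) and Lemma \ref{lm:U}, each Schwartz seminorm of $K(\cdot,\cdot,t)$ is
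$O(t^{-C})$ as $t\to0$. Hence the eigenvalues $\lambda_i$ grow at least like a power
of $i$. Taking $t=(1+\lambda_i)^{-1}$ shows that each Schwartz seminorm of a unit
eigenform is $O((1+\lambda_i)^C)$. So the Schwartz space equals
$\bigcap_m\operatorname{Dom}\Delta_f^m$, with the same topology.
\end{proof}

\subsection{Necessity of tameness}\label{ss:nec}

Fix $k$. For an arbitrary polynomial $p$, let $K_p$ and $P_p$ be the heat kernel and
the $k$-th parametrix of $\Delta_p$ on functions, and put
\[
e(p,\tau)=\int_{|y|\le1}|K_p-P_p|(y,y,\tau)\,dy .
\]
By the Feynman--Kac formula and bounded convergence, $e(p,\tau)$ is continuous in
the coefficients of $p$.

\begin{lm}\label{lm:e}
If $\deg p\ge2$, then $e(p,\tau)>0$ for some arbitrarily small $\tau$.
\end{lm}

\begin{proof}
Otherwise analyticity in $\tau$ gives $K_p(y,y,\tau)=P_p(y,y,\tau)$ for $|y|\le1$
and all $\tau>0$. The right side is $\tau^{-n}e^{-\tau|\pat p(y)|^2}$ times a
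nonzero polynomial in $\tau$. The parabolic Harnack inequality, used once in each
variable, gives $K_p(y,y,\tau)\le CK_p(y',y',\tau+2)$ for $|y|,|y'|\le1$ and
$\tau\ge1$. Letting $\tau\to\infty$, we see that $|\pat p|^2$ is constant on the
ball. But $\square|\pat p|^2=\sum|p_{jk}|^2$ does not vanish identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}, (3)$\Rightarrow$(1)]
Suppose $f$ is not strongly tame. Then there are points $x_i\to\infty$ with
$|\pat f(x_i)|^2\le C(1+|\pat^2f(x_i)|)$. Put
\[
\lambda_i^{-1}=\sum_{|\alpha|\ge2}|\pat^\alpha f(x_i)|^{1/|\alpha|},\qquad
p_i(y)=f(x_i+\lambda_iy)-f(x_i).
\]
The $\lambda_i$ are bounded since $\deg f\ge2$, and so the coefficients of the $p_i$
are bounded. Along a subsequence $\lambda_i\to\lambda\ge0$ and $p_i\to p$. The
choice of $\lambda_i$ ensures $\deg p\ge2$. The heat kernel and the parametrix
transform in the same way under dilations, so
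\[
\int_{|z-x_i|\le\lambda_i}|K-P_k|(z,z,\lambda_i^2\tau)\,dz\ge e(p_i,\tau)
\longrightarrow e(p,\tau).
\]
Choose $\tau$ as in Lemma \ref{lm:e}. If $\lambda=0$, this contradicts (3). If
$\lambda>0$, replace each $\lambda_i$ by $\lambda$, which does not change $p$.
Summing over infinitely many disjoint balls, we find that the integral in (3) is
infinite at $t=\lambda^2\tau$. As $\tau$ can be arbitrarily small, (3) fails again.
\end{proof}

\subsection{Expansion of the trace}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Given $l>n$, Theorem \ref{thm:kernel} gives, for large $k$,
\[
\Tr e^{-t\Delta_f^p}=\pi^{-n}\sum_{j\le k}t^{j-n}
\int e^{-tV}\tr\big(U_j(z,z)|_{\Lambda^p}\big)dz+O(t^l).
\]
Apply Lemma \ref{lm:laplace} to each term. The trace of $e^{-t\Delta_f}-\Pi$ decays
exponentially as $t\to\infty$, so the Mellin transform gives the continuation of
$\Theta^i_f$.
\end{proof}

\section{A second order index theorem}

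For a Hermitian matrix $A$ put $k_A(z)=\sum A_{kj}z_j\bar z_k$ and
$\square_A=\sum A_{kj}\pat_{\xi_j}\pat_{\bar\xi_k}$. Let
$\chi_a(\xi)=(a/\pi)^ne^{-a|\xi|^2}$, and define
\[
M_A(t)=\Str(k_Ae^{-t\Delta_f}),\qquad I_A(t)=\int k_A\,\chi_t(\pat f)\,d\nu .
\]
The subscript is omitted when $A$ is the identity. We first show that $Z=2M'$. We
then compare $M_A$ with $I_A$ by means of a heat equation in the variable $\xi$
dual to $z$.

\subsection{Consequences of supersymmetry}\label{ss:ward}

By Corollary \ref{cr:schwartz}, supertraces of products of heat operators and
differential operators with polynomial coefficients are defined, and they vanish on
supercommutators. Since the $Q_a$ commute with $\Delta_f$ and anticommute with each
other, $\D$ can be moved from one even factor to another under a supertrace, without
change of sign, provided the remaining factors commute with the $Q_a$. The same
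holds for $\D^*$ and the $Q_a^*$.

\begin{lm}\label{lm:ZM}
Let $\phi_A=\sum A_{kj}z_jf_k$. Then
$\Str(N^2(\D^*\phi_A)e^{-t\Delta_f})=-2M_A''(t)$. Moreover $Z=2M'$.
\end{lm}

\begin{proof}
We have $\phi_A=-\D k_A$. Moving $\D^*$ and then $\D$ onto $N^2$ and using Lemma
\ref{lm:alg} gives the first formula. Let $A$ be the identity. Then
$\D^*\phi_A=\Delta_f+[\cL,\Delta_f]$, and the commutator contributes nothing because
$N$ commutes with $\Delta_f$. So $Z'=2M''$. Both $Z$ and $M'$ vanish at $t=\infty$.
\end{proof}

For $\xi\in\C^n$ the polynomial $f-\sum\xi_jz_j$ is strongly tame. Write $\Delta$
for its Laplacian, $F_j=f_j-\xi_j$ for its derivatives, and form $\D,\D^*$ with its
supercharges. For even operators $B_i$ define the symmetric bracket
\[
\la B_1,\dots,B_r\ra=\sum_{\pi\in S_r}\int_{0<s_1<\dots<s_r<1}\!\!
\Str\big(e^{-s_1t\Delta}B_{\pi(1)}e^{-(s_2-s_1)t\Delta}\cdots
B_{\pi(r)}e^{-(1-s_r)t\Delta}\big)ds .
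\]
By Duhamel's formula, $\pat_t$ inserts $-\Delta$ into the bracket. Likewise
$\pat_{\xi_j}$ inserts $t\bar F_j$ and $\pat_{\bar\xi_j}$ inserts $tF_j$, besides
acting on the entries. Since the supertrace of a commutator with $\cL$ vanishes,
\begin{equation}\label{eq:conj}
t\la B_1,B_2,[\cL,\Delta]\ra=\la[\cL,B_1],B_2\ra+\la B_1,[\cL,B_2]\ra .
\end{equation}
Put $G_{jk}=\la z_j,\bar z_k\ra$, $G_A=\sum A_{kj}G_{jk}$ and $M=\la|z|^2\ra$.
These are functions of $(t,\xi)$.

\begin{prop}\label{pr:pde}
$(t^2\pat_t+\square_\xi)G_A=-\square_A(M-G)$.
\end{prop}

\begin{proof}
Let $\phi=\sum z_jF_j=-\D|z|^2$. Since $F_k=-\D\bar z_k$,
\[
\pat_{\bar\xi_k}M=t\la F_k,|z|^2\ra=-t\la\bar z_k,\D|z|^2\ra=t\la\bar z_k,\phi\ra .
\]
Now use $\pat_{\xi_j}\phi=-z_j$ and $\bar F_j=\D^*z_j$. As $\bar z_k$ commutes with
the $Q_a^*$,
\[
\pat_{\xi_j}\pat_{\bar\xi_k}M=t^2\la z_j,\bar z_k,\D^*\phi\ra-tG_{jk}.
\]
By Lemma \ref{lm:alg} and \eqref{eq:conj}, the bracket on the right is
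$-\pat_tG_{jk}+G_{jk}/t$. Hence
$\pat_{\xi_j}\pat_{\bar\xi_k}M=-t^2\pat_tG_{jk}$.

Next, $\pat_{\xi_l}G_{jk}=t\la\D^*z_l,z_j,\bar z_k\ra$ is symmetric in $j,l$.
Similarly $\pat_{\bar\xi_l}G_{jk}$ is symmetric in $k,l$. It follows that
$\square_\xi G_{jk}=\pat_{\xi_j}\pat_{\bar\xi_k}G$. Combine the two identities.
\end{proof}

\subsection{Integrals over loops}\label{ss:loop}

Let $b$ be the Brownian bridge in $\C^n$ on $[0,1]$, normalized by
$\EE\,b_j(s)\bar b_k(s')=\delta_{jk}(\min(s,s')-ss')$, and let $\|b\|$ be its
maximum modulus. Put $\gamma(s)=z+\sqrt t\,b(s)$ and
$[\varphi]=\int_0^1\varphi(\gamma(s))ds$. Let $\U(s)$ solve
$\U'=-t\,\U\,\Hs(\gamma(s))$ with $\U(0)=1$. The ordered exponential of $-tL_f$
along $\gamma$ is the exterior power of $\U(1)$, whose supertrace is
$\det(1-\U(1))$. The potential $V+L_f$ is continuous and bounded below. So the
Feynman--Kac formula and the Markov property give, for polynomial functions
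$\varphi_i$,
\[
\la\varphi_1,\dots,\varphi_r\ra=(\pi t)^{-n}\int\EE\Big(
[\varphi_1]\cdots[\varphi_r]\,e^{-t[\,|\pat f-\xi|^2]}\det(1-\U(1))\Big)dz .
\]

Let $\sigma=[V]-|[\pat f]|^2\ge0$ be the variance of $\pat f$ along the loop. Then
$[\,|\pat f-\xi|^2]=\sigma+|[\pat f]-\xi|^2$. For a functional $\cO$ of the loop and
a function $\chi$ on $\C^n$, define
\[
\cI_t(\cO,\chi)=t^{-2n}\int\EE\Big(\cO\,\chi([\pat f])\,e^{-t\sigma}
\det(1-\U(1))\Big)dz .
\]
Thus $\la\varphi_1,\dots,\varphi_r\ra=\cI_t(\prod[\varphi_i],\chi_t(\cdot-\xi))$.
We shall let the width of the Gaussian vary independently of $t$.

For every $c>0$ and $m$, and for $t\le T$, tameness and Lemma \ref{lm:tame} give
\begin{equation}\label{eq:dom}
e^{t[\,|\Hs|\,]}\le Ce^{ct[V]},\qquad
\int(1+|z|)^me^{-ct[V]}dz\le Ct^{-C}(1+\|b\|)^C .
\end{equation}
For the second bound, note that $[V]\ge c|z|^c-1$ once $|z|\ge2\sqrt T\|b\|$. The
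first bound controls $\U$. Also
$t\sigma+\re a\,|[\pat f]|^2\ge\min(t,\re a)[V]$. Hence, for the functionals used
below, dominated convergence shows that $\cI_t(\cO,\chi_a(\cdot-\xi))$ is smooth in
$(t,a,\xi)$ and holomorphic in $\re a>0$.

Put $v_A=\int_0^1k_A(b)\,ds-k_A(\int_0^1b\,ds)$. Then
\begin{equation}\label{eq:v}
[k_A]=k_A([z])+tv_A,\qquad \EE\,v_A=\big(\tfrac16-\tfrac1{12}\big)\tr A
=\tfrac1{12}\tr A .
\end{equation}

\begin{lm}\label{lm:flow}
For all $t,a>0$ we have
$t\,\pat_t\,\cI_t(k_A([z]),\chi_a)=-\cI_t(v,\square_A\chi_a)$.
\end{lm}

\begin{proof}
Let $X=\cI_t(k_A([z]),\chi_a(\cdot-\xi))$ and $Y=\cI_t(v,\chi_a(\cdot-\xi))$, as
functions of $(t,a,\xi)$. Both satisfy $a^2\pat_a+\square_\xi=0$, as $\chi_a$ does.
On $a=t$ we have $X=G_A$ and $tY=M-G$. So Proposition \ref{pr:pde} says that
$W=t\pat_tX+\square_AY$ vanishes on $a=t$, for all $\xi$. But $W$ also satisfies
$a^2\pat_aW=-\square_\xi W$. Therefore all its $a$-derivatives vanish on $a=t$. By
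analyticity in $a$, $W=0$. Now put $\xi=0$.
\end{proof}

\subsection{The main estimate}

When the weights are unequal, a pointwise bound for $\det(1-\U(1))$ loses too much.
We write it instead in terms of Jacobians and use the following bound. If
$g_1,\dots,g_{2n}$ are real polynomials of degree at most $d$ on $\C^n$, then for
every measurable set $\Omega$
\begin{equation}\label{eq:bezout}
\int_\Omega|\Jac(g_1,\dots,g_{2n})|\,dz\le(2d)^{2n}\prod_i\sup_\Omega|g_i| .
\end{equation}
This follows from the area formula, since by B\'ezout's theorem a regular value has
at most $d^{2n}$ preimages.

\begin{lm}\label{lm:key}
Let $\eps=(1-\kappa)/4$. Fix a function $\omega(\xi)$ which is a polynomial in
$\xi,\bar\xi$ times $e^{-|\xi|^2}$, and put $\chi(\xi)=a^n\omega(\sqrt a\,\xi)$. For
$\cO=1$ or $\cO=v_A$, uniformly in $0<t\le a\le1$,
\[
\cI_t(\cO,\chi)=(-1)^n\mu\,\EE(\cO)\int\omega\,d\xi+O(t^\eps).
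\]
Moreover, for fixed $a$, $\cI_t(k_A([z]),\chi_a)\to(-1)^nI_A(a)$ as $t\to0$.
\end{lm}

\begin{proof}
By \eqref{eq:dom} we may assume that $t$ is small. Let $\eta=\eps/2$. Call $(z,b)$
\emph{good} if $\|b\|\le t^{-\eta}$ and $\rho(z)\le t^{-1/2-\eta}$.

\emph{Step 1: the other pairs contribute $O(t^\infty)$.} Since $t\le a\le1$, we have
$|\chi([\pat f])|e^{-t\sigma}\le Ce^{-t[V]/2}$. The event $\|b\|>t^{-\eta}$ has
probability $O(\exp(-ct^{-2\eta}))$, so \eqref{eq:dom} disposes of it. Suppose that
$\|b\|\le t^{-\eta}$ and $\rho(z)>t^{-1/2-\eta}$. As $\rho^{-\kappa}$ is Lipschitz,
\[
\rho(\gamma(s))^{-\kappa}\le t^{\kappa(1/2+\eta)}+Ct^{1/2-\eta}
\le Ct^{\kappa(1/2+\eta)} .
\]
So $t[V]\ge ct^{-2\eta}$, and \eqref{eq:dom} applies again.

\emph{Step 2: the weight.} For a good pair write $\rho=\rho(z)$. Then
$\sqrt t\,\|b\|\rho^\kappa\le t^\eps$ and $t\rho^{1+\kappa}\le t^\eps$. Lemma
\ref{lm:tame} gives $\rho(\gamma(s))\le2\rho$ and
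\begin{equation}\label{eq:good}
|\pat f(\gamma(s))-\pat f(z)|\le Ct^\eps\rho,\qquad\U(s)=1+O(t^\eps).
\end{equation}
In particular $t\sigma\le Ct^{1+2\eps}\rho^2\le Ct^\eps$. Therefore
\begin{equation}\label{eq:weight}
\chi([\pat f])e^{-t\sigma}=\chi(\pat f(z))+O\big(t^\eps a^ne^{-ca\rho^2}\big).
\end{equation}

\emph{Step 3: the determinant.} We have
$1-\U(1)=t\int_0^1\U(s)\Hs(\gamma(s))ds$. The $k$-th row of $\Hs(\gamma(s))$ is the
$z$-gradient of $h_k(z+\sqrt t\,b(s))$, where $h_1,\dots,h_{2n}$ are the real
partial derivatives of $h$. By multilinearity in the rows,
\[
t^{-2n}\det(1-\U(1))=\int_{[0,1]^{2n}}\sum_{k_1,\dots,k_{2n}}
\prod_i\U_{ik_i}(s_i)\;\Jac_z\big(h_{k_i}(z+\sqrt t\,b(s_i))\big)_{i=1}^{2n}\,ds .
\]
Substitute $\U=1+(\U-1)$ and $h_k(z+\sqrt t\,b(s))=h_k(z)+r_{k,s}(z)$. For fixed $b$
and $s$, the function $r_{k,s}$ is a polynomial in $z,\bar z$ of degree less than
$\deg f$. The leading term is $\det\Hs(z)$. Every other term contains an entry of
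$\U-1$, or has some $r_{k,s}$ inside the Jacobian. Fix $b$, and let $\Omega_R$ be
the set of $z$ with $(z,b)$ good and $\rho(z)\le R$. On $\Omega_R$ we have
$|h_k|\le R$, and $|r_{k,s}|\le Ct^\eps R$ by \eqref{eq:good}. So \eqref{eq:bezout}
gives
\begin{equation}\label{eq:det}
\int_{\Omega_R}\big|t^{-2n}\det(1-\U(1))-\det\Hs(z)\big|\,dz\le Ct^\eps R^{2n}.
\end{equation}

\emph{Step 4.} The weight \eqref{eq:weight} is $O(a^ne^{-ca\rho^2})$. Summing
\eqref{eq:det} over $R=2^ja^{-1/2}$, $j\ge0$, we may replace
$t^{-2n}\det(1-\U(1))\,dz$ by $(-1)^nd\nu$ with error $O(t^\eps)$. The error term in
\eqref{eq:weight} has $\nu$-integral $O(t^\eps)$. What remains is
$(-1)^n\EE\int\cO\,\chi(\pat f)\,d\nu$ over the good pairs. Removing this
restriction costs $O(t^\infty)$, and $\cO$ does not depend on $z$. This proves the
first assertion.

For fixed $a$ and $\cO=k_A([z])$, the integrand on the good pairs is bounded by a
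polynomial in $|z|$ times $e^{-ca\rho^2}$. The second assertion follows from Step 1
and dominated convergence.
\end{proof}

Taking $\cO=1$ and $a=t$, and using the McKean--Singer argument, we recover the
index formula $\Str e^{-t\Delta_f}=(-1)^n\mu$ of \cite{FF,DY}.

\begin{prop}\label{pr:M}
Put $\widehat M_A=M_A-(-1)^nI_A$. As $t\to0$,
\[
\widehat M_A(t)=(-1)^n\frac{\mu\tr A}{12}\,t+O(t^{1+\eps}).
\]
\end{prop}

\begin{proof}
The function $a^{-1}\square_A\chi_a$ has the form required in Lemma \ref{lm:key},
and its integral is zero. So Lemma \ref{lm:flow} gives
$\pat_t\cI_t(k_A([z]),\chi_a)=O(at^{\eps-1})$ for $t\le a\le1$. Integrating over
$0<t<a$ and using the second part of Lemma \ref{lm:key}, we get
\[
\cI_a(k_A([z]),\chi_a)=(-1)^nI_A(a)+O(a^{1+\eps}).
\]
By \eqref{eq:v}, $M_A(a)$ is the left side plus $a\,\cI_a(v_A,\chi_a)$. Apply Lemma
\ref{lm:key} to this last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
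By Lemma \ref{lm:ZM}, $\widehat M'=\frac12Z-(-1)^nI'$. By Theorem \ref{thm:trace}
and Lemma \ref{lm:laplace}, this has an expansion in the functions
$t^\alpha\log^jt$. Integrate it and compare with Proposition \ref{pr:M}. The only
term with $\alpha\le0$ must be the constant $(-1)^nn\mu/12$.
\end{proof}

As a check, take $f=z^2/2$ on $\C$. Then $I=1/t$ and
$Z=\frac12\sinh^{-2}(t/2)=2t^{-2}-\frac16+O(t^2)$.

\section{Zeta functions and torsion invariants}

\subsection{The order of the pole}

Let $f^*=f-\sum z_jf_j$, so that $df^*=-\sum z_j\,df_j$. Define
\[
J(t)=\int|f^*|^2\chi_t(\pat f)\,d\nu .
\]
If $\chi$ is a polynomial times a Gaussian, then
\begin{equation}\label{eq:stokes}
\int k_A\,\chi(\pat f)\,d\nu=\int|f^*|^2(\square_A\chi)(\pat f)\,d\nu .
\end{equation}
Indeed, let $\beta=\bigwedge_{i\ne j}df_i\wedge\bigwedge_{i\ne k}d\bar f_i$. This
form is closed, so Stokes' theorem gives
$\int\chi(\pat f)\,\pat\bpat|f^*|^2\wedge\beta
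=\int|f^*|^2\,\pat\bpat(\chi(\pat f))\wedge\beta$. As
$\pat\bpat|f^*|^2=df^*\wedge d\bar f^*$, this is the $(j,k)$ component of
\eqref{eq:stokes}. Since $\square\chi_t=-t^2\pat_t\chi_t$, we obtain $I=-t^2J'$.

By Lemma \ref{lm:laplace}, the terms of order $t^0$ in the expansion of $J$ form a
polynomial $p_f(\log t)$ of degree at most $n-1$.

\begin{prop}\label{pr:order}
If $\deg p_f\le1$, then $\Theta^2_f$ is regular at $s=0$. Otherwise it has a pole of
order exactly $\deg p_f-1$ there.
\end{prop}

\begin{proof}
By Theorem \ref{thm:index} and $I'=-(t^2J')'$, the part of order $t^0$ in
$\frac12Z$ is
\[
(-1)^n\Big(\frac{n\mu}{12}-p_f'(\log t)-p_f''(\log t)\Big).
\]
Terms of other orders contribute functions regular at $s=0$. Now use
$\int_0^1t^{s-1}\log^jt\,dt=(-1)^jj!\,s^{-j-1}$ and $1/\Gamma(s)=s+O(s^2)$.
\end{proof}

This proves Theorem \ref{thm:pole}(1).

\subsection{Singularities with a pole}

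\begin{prop}\label{pr:crit}
Let $f$ be non-degenerate and quasi-homogeneous. Suppose $z_1,\dots,z_{n-1}$ have
weight $q$ and $z_n$ has weight $q'=q/m$, where $m\ge2$ and $\ell=1/(q-q')$ are
integers. Suppose that in coordinates $u_i=z_i+c_iz_n^m$ $(i<n)$, $u_n=z_n$, the
derivative $f_n$ is a nonzero multiple of a monomial $u_1^{e_1}\cdots u_n^{e_n}$
with all $e_i\ge1$. For $\beta\in\N^{n-1}$ let $r_\beta$ be the coefficient of
$(u_1\cdots u_n)^{-1}$ in the Laurent polynomial
\[
f_1^{\beta_1}\cdots f_{n-1}^{\beta_{n-1}}\,\det(f_{ij})_{i,j<n}\,f_n^{1-\ell}.
\]
If some $r_\beta$ is nonzero, then $\deg p_f=n-1$.
\end{prop}

\begin{proof}
Let $S=f^*\det\pat^2f$ and $V_1=\sum_{i<n}|f_i|^2$. Rescale the variables by the
weighted dilation with parameter $\lambda$, where $t\lambda^{2(1-q)}=1$. Put
$\Lambda=\lambda^{2(q-q')}$. This is a negative power of $t$, and
$\lambda^2=\Lambda^\ell$. We get
\[
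J(t)=\pi^{-n}\Lambda^{\ell+1}\int|S|^2e^{-V_1}e^{-\Lambda|f_n|^2}du .
\]
Up to an error $O(e^{-c\Lambda})$, we may replace $|S|^2e^{-V_1}$ by its product
$\varphi$ with a cutoff function of $f_n$ that equals $1$ near $0$. By Lemma
\ref{lm:tame}, $\varphi$ is a Schwartz function of $u$. The Mellin transform in
$\Lambda$ of the integral is then $\Gamma(\sigma)\int\varphi|f_n|^{-2\sigma}du$. So
$\deg p_f=n-1$ exactly when this has a pole of order $n$ at $\sigma=\ell+1$. By the
properties of \eqref{eq:mellin}, that happens exactly when the Taylor coefficient of
$\prod|u_i|^{2(e_i(\ell+1)-1)}$ in $\varphi$ is nonzero.

Write $F^\beta=\prod_{i<n}f_i^{\beta_i}$. Near the origin
$\varphi=\sum_\beta(-1)^{|\beta|}|SF^\beta|^2/\beta!$. So the Taylor coefficient is
a positive multiple of $\sum_\beta(-1)^{|\beta|}|s_\beta|^2/\beta!$, where
\[
s_\beta=\oint f^*f_n^{-\ell-1}\,df_n\wedge\Omega_\beta,\qquad
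\Omega_\beta=F^\beta\,df_1\wedge\dots\wedge df_{n-1},
\]
and the integral is over the torus $|u_1|=\dots=|u_n|=1$. The integrand has weight
\[
1+(|\beta|+n-1)(1-q)-\ell(1-q')=(|\beta|+n-1-\ell)(1-q).
\]
Hence $s_\beta=0$ unless $|\beta|=\ell-n+1$. All nonzero terms of the sum therefore
have the same sign, and it suffices that one $s_\beta$ be nonzero.

The form $\Omega_\beta$ is closed, and
$df^*\wedge\Omega_\beta=-z_n\,df_n\wedge\Omega_\beta$. Two integrations by parts on
the torus give
\[
\ell(\ell-1)s_\beta=-(\ell-1)\oint z_nf_n^{-\ell}\,df_n\wedge\Omega_\beta
=-\oint f_n^{1-\ell}\,dz_n\wedge\Omega_\beta=\pm(2\pi i)^nr_\beta . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pole}(2)]
By Proposition \ref{pr:order} it suffices to give examples to which Proposition
\ref{pr:crit} applies.

\emph{The example in three variables.} Let $f=z_1^3+z_2^3+z_1(z_2+z_3^4)^2$ and
$u=(z_1,z_2+z_3^4,z_3)$. Then $\ell=4$ and
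\[
f_1=3z_1^2+u_2^2,\qquad f_2=3z_2^2+2z_1u_2,\qquad f_3=8u_1u_2u_3^3 .
\]
At a critical point with $u_1u_2=0$, the first two equations give $z_1=u_2=z_2=0$,
and so $z_3=0$. At a critical point with $z_3=0$ they read
$3z_1^2+z_2^2=z_2(3z_2+2z_1)=0$, and so $z_1=z_2=0$. Thus $f$ is non-degenerate.
For $\beta=(0,2)$, the number $8^3r_\beta$ is the coefficient of $u_1^2u_2^2u_3^8$
in
\[
(3z_2^2+2u_1u_2)^2\,(36u_1z_2+12u_1^2-4u_2^2),\qquad z_2=u_2-u_3^4 .
\]
The coefficient of $u_1^2$ is $108z_2^4+432z_2^3u_2-16u_2^4$. Hence
$8^3r_\beta=108\cdot6+432\cdot3=1944\ne0$.

\emph{Examples for every $n\ge3$.} Put
\[
m=n-1,\qquad e=2n-5,\qquad r=2n-3,\qquad d=(n-1)e+1=(n-2)r,
\]
and for a large constant $c$ let
\[
f=\frac cd\sum_{i<n}z_i^d+\int_0^{z_n^m}\prod_{i<n}(z_i+\zeta)^e\,d\zeta .
\]
The weights are $q=1/d\le1/3$ and $q'=1/(md)$, so $q_M-q_m<1/3$ and
$\ell=md/(m-1)=(n-1)r$. With $u_i=z_i+z_n^m$ we have
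$f_n=mu_n^{m-1}\prod_{i<n}u_i^e$. If $c$ is large, the equations $f_i=0$ for $i<n$
force $|z_i|\le\frac12|z_n|^m$. Then $f_n=0$ forces $z=0$. So $f$ is non-degenerate.

Take all $\beta_i=r-1$. Then $r_\beta$ is a polynomial in $c$. Note that
$(d-1)r=e\ell$. Up to a nonzero factor, the coefficient of $c^\ell$ in $r_\beta$ is
the coefficient of $(u_1\cdots u_n)^{-1}$ in
\[
u_n^{-(m-1)(\ell-1)}\prod_{i<n}(u_i-u_n^m)^{e\ell-1}\,u_i^{-e(\ell-1)} .
\]
The coefficient of $u_i^{-1}$ in the $i$-th factor of the product is
$\binom{e\ell-1}{e}(-u_n^m)^e$. The remaining exponent of $u_n$ is
$m(d-1)-(m-1)(\ell-1)=-1$. So the coefficient of $c^\ell$ is nonzero, and
$r_\beta\ne0$ for all large $c$.
\end{proof}

\subsection{Torsion invariants}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
We have $I_A(t)=\int\chi_t(\xi)\sum_{\pat f(z)=\xi}k_A(z)\,d\xi$, and the sum is
bounded by a polynomial in $|\xi|$. So $I_A(t)=O(1)$ and $I'(t)=O(1/t)$ for
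$t\ge1$. The integrand of $\widehat\Theta_f$ is $\widehat M'(t)\,t^{s-1}$. Theorem
\ref{thm:index} now gives convergence for $0<\re s<1$, the continuation, and the
value at $s=0$.

(1) If $f$ is homogeneous of degree $d$, then $I'=Ct^{-\beta}$ for a real constant
$C$, with $\beta=d/(d-1)>1$. For $\re s<1$, the continuation of
$\int_0^1t^{s-1-\beta}dt$ equals $-\int_1^\infty t^{s-1-\beta}dt$. Hence
$\widehat\Theta_f=\Theta^2_f$.

(2) The sum $f_{(1)}\oplus f_{(2)}$ is strongly tame, and its heat operator is a
tensor product. By the index formula, its $M$ is
$(-1)^{n_2}\mu_2M_{(1)}+(-1)^{n_1}\mu_1M_{(2)}$. Its $I$ is
$\mu_2I_{(1)}+\mu_1I_{(2)}$. So $\widehat M$ obeys the same rule as $M$.

(3) Unitary matrices change nothing, so let $B=e^A$ with $A$ Hermitian. Consider the
family $f\circ e^{uA}$, $0\le u\le1$. Lemma \ref{lm:tame} holds uniformly in $u$,
and hence so does Proposition \ref{pr:M}. The members of the family have isomorphic
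$L^2$ complexes, so $\Str(N^2\Pi)$ is constant. The $u$-derivative of the polynomial
is $\phi_A$. By Lemma \ref{lm:alg}, the $u$-derivative of its Laplacian is
$\D^*\phi_A$ plus the adjoint of this operator. Duhamel's formula and Lemma
\ref{lm:ZM} give
\[
\pat_uZ=4tM_A'' .
\]
A linear change of variables in $I$ gives
\[
\pat_uI=-2I_A-\frac2t\int|z|^2(\square_A\chi_t)(\pat f)\,d\nu .
\]
By \eqref{eq:stokes}, used twice, the last integral equals
$\int k_A(\square\chi_t)(\pat f)\,d\nu=-t^2I_A'$. So $\pat_uI'=2tI_A''$, and
therefore $\pat_u\widehat M'=2t\widehat M_A''$.

Let $y(t)=\int_0^1\widehat M_A(t)\,du$. The difference of the functions
$\widehat M'$ for $f\circ B$ and for $f$ is $2ty''(t)$. It is $O(t^\eps)$ at $0$ and
$O(1/t)$ at infinity. So $y'$ has limits at $0$ and at $\infty$, and
\[
\log\widehat T(f\circ B)-\log\widehat T(f)=-2\int_0^\infty y''dt
=2y'(0)-2y'(\infty).
\]
For $t\ge1$ we have $|M_A(t)|\le C\Tr(|z|^2e^{-\Delta})$, uniformly in $u$. Thus $y$
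is bounded at infinity and $y'(\infty)=0$. Proposition \ref{pr:M} gives
$y'(0)=(-1)^n\mu\tr A/12$. Since $\tr A=\log|\det B|$, this proves (3).
\end{proof}

\begin{thebibliography}{HN}

\bibitem[At]{At} M. F. Atiyah, \emph{Resolution of singularities and division of
distributions}, Comm. Pure Appl. Math. \textbf{23} (1970), 145--150.

\bibitem[CV]{CV} S. Cecotti and C. Vafa, \emph{Ising model and $N=2$ supersymmetric
theories}, Comm. Math. Phys. \textbf{157} (1993), 139--178.

\bibitem[Ch]{Ch} P. R. Chernoff, \emph{Essential self-adjointness of powers of
generators of hyperbolic equations}, J. Funct. Anal. \textbf{12} (1973), 401--414.

\bibitem[DY]{DY} X. Dai and J. Yan, \emph{Witten deformation on non-compact
manifolds: heat kernel expansion and local index theorem}, arXiv:2011.05468.

\bibitem[Fa]{Fa} H. Fan, \emph{Schr\"odinger equations, deformation theory and
$tt^*$-geometry}, arXiv:1107.1290.

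\bibitem[FF]{FF} H. Fan and H. Fang, \emph{Torsion type invariants of
singularities}, arXiv:1603.06530.

\bibitem[HN]{HN} B. Helffer and F. Nier, \emph{Hypoelliptic estimates and spectral
theory for Fokker--Planck operators and Witten Laplacians}, Lecture Notes in Math.
1862, Springer, 2005.

\bibitem[KL]{KL} S. Klimek and A. Lesniewski, \emph{Local rings of singularities and
$N=2$ supersymmetric quantum mechanics}, Comm. Math. Phys. \textbf{136} (1991),
327--344.

\bibitem[Ni]{Ni} H. Nicolai, \emph{On a new characterization of scalar
supersymmetric theories}, Phys. Lett. B \textbf{89} (1980), 341--346.

\bibitem[Ta]{Ta} X. Tang, \emph{$tt^*$ geometry, singularity torsion and anomaly
formulas}, arXiv:1710.03915.

\bibitem[TY]{TY} X. Tang and J. Yan, \emph{The genus-one B-model
Calabi--Yau/Landau--Ginzburg correspondence}, arXiv:2610.33984.

\end{thebibliography}

\end{document}
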